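\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tU}{\widetilde U}

\title{A short proof of the local classification of\\ chsc K\"ahler metrics with cone singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Borbon has shown that a K\"ahler metric of constant holomorphic sectional
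curvature (chsc), with cone angle \(2\pi\beta<2\pi\) along a smooth divisor, is locally
induced from a complex space form by the map \((w^1,w')\mapsto((w^1)^\beta,w')\). We
give a short proof based on the developing map and Riemann's removable singularity
theorem. It treats all signs of the curvature at once, and assumes nothing at the
divisor beyond uniform equivalence with the model cone. The method also covers normal
crossings and all cone angles that are not multiples of \(2\pi\).
\end{abstract}

\section{Introduction}\label{sec:intro}

Write \(z=(z^1,z')\) for the coordinates on a ball \(B\) about the origin of \(\C^n\),
and let \(D\) be the divisor \(\{z^1=0\}\). The letters \(i,j\) stand for indices in
\(\{1,\dots,n\}\), and \(a,b\) for indices in \(\{2,\dots,n\}\). For \(0<\beta<1\), the
model cone metric is
\[
  g_\beta=|z^1|^{2\beta-2}|dz^1|^2+\sum_{a=2}^n|dz^a|^2 .
\]
For nonnegative functions or Hermitian forms, \(P\asymp Q\) means that
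\(C^{-1}Q\le P\le CQ\) for some constant \(C\).

\begin{definition}\label{def:cone}
We say that a K\"ahler metric \(g\) on \(B\setminus D\) has \emph{cone angle
\(2\pi\beta\)} along \(D\) if \(g\asymp g_\beta\) near each point of \(D\).
\end{definition}

A K\"ahler metric is \emph{chsc with curvature \(c\)} if
\(R_{i\bar jk\bar l}=\frac c2(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j})\). Let
\((X,g_X)\) be the complex space form of curvature \(c\), with affine coordinates
\(Z=(Z^1,\dots,Z^n)\). For \(c=0\) this is Euclidean \(\C^n\). For \(c>0\) it is
\(\C P^n\) and for \(c<0\) it is the unit ball, with K\"ahler form
\[
  \omega_X=\frac{2\sigma}{|c|}\,\ii\,\partial\bar\partial\log\bigl(1+\sigma|Z|^2\bigr),
  \qquad \sigma=\operatorname{sgn}c .
\]
In each case \(X\) is complete, its group \(G\) of holomorphic isometries is
transitive, and the stabiliser of \(Z=0\) is \(U(n)\) acting linearly on \(Z\).

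Smooth chsc metrics are locally isometric to \(X\), by a theorem of Bochner
\cite{Bochner1947}. The conical version is due to de Borbon
\cite[Theorem~1.2]{deBorbon2026}, and the purpose of this note is to give an elementary
proof of it.

\begin{theorem}[Local classification]\label{thm:main}
Suppose that \(g\) is chsc with curvature \(c\) on \(B\setminus D\) and has cone angle
\(2\pi\beta\) along \(D\), where \(0<\beta<1\). Then a neighbourhood of the origin
carries holomorphic coordinates \(w\), with \(w(0)=0\) and \(D=\{w^1=0\}\), in which
\(g\) takes the following form.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For \(c=0\),
\[
  g=|w^1|^{2\beta-2}|dw^1|^2+\sum_{a=2}^n|dw^a|^2 .
\]
\item For \(c\neq0\), the K\"ahler form is
\[
  \omega=\frac{2\sigma}{|c|}\,\ii\,\partial\bar\partial
  \log\Bigl(1+\sigma\Bigl(|w^1|^{2\beta}+\sum_{a=2}^n|w^a|^2\Bigr)\Bigr).
\]
\end{enumerate}
\end{theorem}

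\begin{remark}[Comparison with the original proof]\label{rem:comparison}
In \cite{deBorbon2026} the theorem is first proved for polyhomogeneous metrics. The
expansion is used to estimate a flat connection, which is then shown to be logarithmic
and put in normal form. This is the Levi--Civita connection if \(c=0\), and the
connection on \(1\)-jets from \cite{deBorbon2025} otherwise. An appendix removes the
polyhomogeneity hypothesis by means of the Monge--Amp\`ere regularity theory of
Chen--Wang \cite{ChenWang2017} and Yin--Zheng \cite{YinZheng2019}.

Theorem~\ref{thm:main} is the resulting unconditional statement, and our proof uses
none of these steps. Estimating a connection requires control of the derivatives of
\(g\). We work instead with the developing map, whose first derivatives are controlled
by \(g\) itself. The one-dimensional antecedents of the argument are described in
Remark~\ref{rem:earlier}.
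\end{remark}

\subsection*{Outline}

In Section~\ref{sec:holonomy} the bound \(g\le Cg_\beta\) produces a fixed point of the
holonomy. It follows that each component of the developing map is a power of \(z^1\)
times a holomorphic function. In Section~\ref{sec:classification} we determine these
powers by evaluating \(g\asymp g_\beta\) on a normal vector and on tangential vectors,
and this proves Theorem~\ref{thm:main}. Section~\ref{sec:extension}, which is not needed
for that proof, extends the result to normal crossings and larger angles.

\subsection*{Use of artificial intelligence}

This note, including its proofs, was written by an AI system.

\section{The holonomy is unitary}\label{sec:holonomy}

The one geometric result that we quote concerns smooth metrics. It is Bochner's theorem
combined with analytic continuation; for a proof see
\cite[Proposition~2.10 and Theorem~2.12]{GongLiuXu2020}.

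\begin{theorem}[Developing map]\label{thm:developing}
Let \((M,g)\) be a connected and simply connected K\"ahler manifold of dimension \(n\),
not necessarily complete, which is chsc with curvature \(c\). Then there is a
holomorphic map \(F\colon M\to X\) with \(F^*g_X=g\). Any other such map is
\(S\circ F\) for a unique \(S\in G\).
\end{theorem}

Let \(g\) be as in Theorem~\ref{thm:main}, and choose a polydisc
\(U=\{\max_i|z^i|<\delta\}\) on which \(g\asymp g_\beta\). The universal cover of
\(U\setminus D\) is
\[
  \tU=\bigl\{(t,z'):\operatorname{Re}t<\log\delta,\ |z^a|<\delta\bigr\},
  \qquad z^1=e^t,
\]
and its deck group is generated by \(\tau(t,z')=(t+2\pi\ii,z')\). On \(\tU\) we put
\((z^1)^\alpha=e^{\alpha t}\), and we have
\begin{equation}\label{eq:model-cover}
  g_\beta=e^{2\beta\operatorname{Re}t}|dt|^2+|dz'|^2 .
\end{equation}
Apply Theorem~\ref{thm:developing} to the lift of \(g\). This gives a map
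\(F\colon\tU\to X\) with \(F^*g_X=g\) and, since \(\tau\) preserves \(g\), an element
\(T\in G\), the \emph{holonomy}, with
\[
  F\circ\tau=T\circ F .
\]

\begin{lemma}[Fixed point]\label{lem:fixed-point}
There is a point \(o\in X\) such that \(T(o)=o\) and, uniformly on \(\tU\),
\begin{equation}\label{eq:distance}
  \dist(F,o)=O\bigl(|z^1|^\beta+|z'|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since \(F^*g_X\le Cg_\beta\), the map \(F\) increases the length of paths, measured
with \eqref{eq:model-cover}, by at most a constant factor. For real \(s<\log\delta\),
the ray \((-\infty,s]\times\{0\}\) has finite length \(e^{\beta s}/\beta\). As \(X\) is
complete, the limit \(o=\lim_{s\to-\infty}F(s,0)\) exists, and
\(\dist(F(s,0),o)=O(e^{\beta s})\).

If \(0\le\theta\le2\pi\), the segment from \((s,0)\) to \((s+\ii\theta,z')\) has length
at most \(2\pi e^{\beta s}+|z'|\). Hence \eqref{eq:distance} holds on the strip
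\(0\le\operatorname{Im}t\le2\pi\). In particular
\[
  T(o)=\lim_{s\to-\infty}T\bigl(F(s,0)\bigr)=\lim_{s\to-\infty}F(s+2\pi\ii,0)=o .
\]
So \(\dist(F,o)\) is \(\tau\)-invariant, and \eqref{eq:distance} holds on all of \(\tU\).
\end{proof}

After composing \(F\) with an element of \(G\), we may assume that \(o\) is the point
\(Z=0\). Then \(T\in U(n)\), and after a further unitary transformation
\[
  T=\diag\bigl(e^{2\pi\ii\alpha_1},\dots,e^{2\pi\ii\alpha_n}\bigr),
  \qquad 0\le\alpha_j<1 .
\]
By \eqref{eq:distance} we can decrease \(\delta\) so that \(F\) takes values in
\(\{|Z|\le\frac12\}\), where \(g_X\) is uniformly equivalent to the Euclidean metric.
The components \(F^j=Z^j\circ F\) are then bounded holomorphic functions on \(\tU\),
with \(F^j\circ\tau=e^{2\pi\ii\alpha_j}F^j\) and
\begin{equation}\label{eq:comparison}
  \sum_{j=1}^n|dF^j|^2\asymp g_\beta .
\end{equation}

\begin{lemma}[Removable singularity]\label{lem:removable}
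There are holomorphic functions \(f_j\) on \(U\) such that
\(F^j=(z^1)^{\alpha_j}f_j\).
\end{lemma}

\begin{proof}
The function \(f_j=(z^1)^{-\alpha_j}F^j\) is \(\tau\)-invariant, so it descends to
\(U\setminus D\). Since \(|z^1f_j|=O(|z^1|^{1-\alpha_j})\) and \(\alpha_j<1\), Riemann's
theorem extends \(z^1f_j\) to a holomorphic function on \(U\) that vanishes on \(D\).
This extension is divisible by \(z^1\).
\end{proof}

\section{Proof of the classification}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The normal direction.}
Put \(h_j=\alpha_jf_j+z^1\partial_1f_j\), so that
\(z^1\partial_1F^j=(z^1)^{\alpha_j}h_j\). Evaluating \eqref{eq:comparison} on the vector
\(z^1\partial_1\) along the disc \(z'=0\) gives
\[
  \sum_{j=1}^n|z^1|^{2\alpha_j}\,|h_j(z^1,0)|^2\asymp|z^1|^{2\beta}.
\]
Let \(m_j\in\{0,1,\dots,\infty\}\) be the order of vanishing of \(h_j(z^1,0)\) at
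\(z^1=0\). Comparing the orders of the two sides, we get
\(\beta=\min_j(\alpha_j+m_j)\). Permute the \(Z^j\) so that the minimum is attained at
\(j=1\). Since \(\beta<1\), we must have \(m_1=0\). As \(h_1(0)=\alpha_1f_1(0)\), this
shows that
\begin{equation}\label{eq:normal}
  \alpha_1=\beta,\qquad f_1(0)\neq0 .
\end{equation}

\emph{The tangential directions.}
Evaluating \eqref{eq:comparison} on a constant vector \(v=\sum_av^a\partial_a\) gives
\(\sum_j|z^1|^{2\alpha_j}|df_j(v)|^2\asymp|v|^2\). Letting \(z\to0\), we obtain
\[
  \sum_{j\,:\,\alpha_j=0}\bigl|(df_j)_0(v)\bigr|^2\asymp|v|^2
  \qquad\text{for } v\in T_0D .
\]
Thus the linear forms \((df_j)_0\) with \(\alpha_j=0\) span the dual of \(T_0D\), which
has dimension \(n-1\). The index \(j=1\) is not among them, by \eqref{eq:normal}. Hence
all the other indices are, and
\begin{equation}\label{eq:tangential}
  \alpha_2=\dots=\alpha_n=0,\qquad \det\bigl(\partial_bf_a(0)\bigr)\neq0 .
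\end{equation}

\emph{The coordinates.}
By \eqref{eq:normal}, \(f_1\) has a holomorphic logarithm near the origin, and we set
\[
  w^1=z^1f_1^{1/\beta},\qquad w^a=f_a .
\]
These functions vanish at the origin; for \(w^a=F^a\) this follows from
\eqref{eq:distance}. At the origin \(dw^1\) is a nonzero multiple of \(dz^1\), so by
\eqref{eq:tangential} they form a coordinate system, with \(D=\{w^1=0\}\). In these
coordinates
\[
  F=\bigl((w^1)^\beta,w^2,\dots,w^n\bigr).
\]
For \(c\neq0\), the identity \(g=F^*g_X\) is (ii). For \(c=0\) it reads
\(g=\beta^2|w^1|^{2\beta-2}|dw^1|^2+\sum_a|dw^a|^2\), and using \(\beta^{1/\beta}w^1\) as
the first coordinate gives (i).
\end{proof}

\begin{remark}[Related arguments]\label{rem:earlier}
In dimension one the normal coordinate at a cone point is classical; see Troyanov
\cite[Proposition~2]{Troyanov1986} for flat metrics and Bryant
\cite[Proposition~4]{Bryant1987} for spherical ones. The closest model for our proof is
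the treatment of hyperbolic metrics on a punctured disc by Feng--Shi--Xu
\cite[Section~3]{FengShiXu2019}. For elliptic holonomy they divide the developing map
by a power of the coordinate and remove the singularity, exactly as in
Lemma~\ref{lem:removable}. They also suggest this approach for higher dimensions, as do
Gong--Liu--Xu \cite{GongLiuXu2020}, who use developing maps to remove singularities of
codimension at least two.

The final change of coordinates, and the use of the lower bound on \(g\) to see that it
is nondegenerate, also occur in \cite[Lemma~6.4]{deBorbon2026}. There the shape of the
developing map has first been derived from the logarithmic connection. Our contribution
is to obtain that shape directly from \(g\asymp g_\beta\), through
Lemma~\ref{lem:fixed-point}, \eqref{eq:normal} and \eqref{eq:tangential}.
\end{remark}

\section{Normal crossings and larger angles}\label{sec:extension}

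In this section \(D=\{z^1\cdots z^k=0\}\), where \(1\le k\le n\). Let
\(\beta_1,\dots,\beta_k\) be positive real numbers, none of them an integer, and put
\(\beta_j=1\) for \(j>k\).

\begin{theorem}\label{thm:crossings}
Suppose that \(g\) is chsc with curvature \(c\) on \(B\setminus D\), and that
\(g\asymp\sum_j|z^j|^{2\beta_j-2}|dz^j|^2\) near the origin. Then there are holomorphic
coordinates \(w\) centred at the origin, with \(D=\{w^1\cdots w^k=0\}\), in which \(g\)
is the pullback of \(g_X\) by
\(\bigl((w^1)^{\beta_1},\dots,(w^n)^{\beta_n}\bigr)\).
\end{theorem}

\begin{proof}
The universal cover \(\tU\) is now given by \(z^i=e^{t_i}\) for \(i\le k\). It has
commuting deck transformations \(\tau_1,\dots,\tau_k\), and the developing map \(F\) has
commuting holonomies \(T_1,\dots,T_k\). The ray \(t_1=\dots=t_k=s\),
\(z^{k+1}=\dots=z^n=0\) has finite length as \(s\to-\infty\), so \(F\) has a limit \(o\)
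along it. Joining points to this ray by moving one coordinate at a time, we get
\(\dist(F,o)=O(\sum_j|z^j|^{\beta_j})\) where all
\(\operatorname{Im}t_i\in[0,2\pi]\). As in Lemma~\ref{lem:fixed-point}, it follows that
every \(T_i\) fixes \(o\) and that the estimate holds on all of \(\tU\). We may
therefore assume that \(o=0\), that the \(T_i\) are diagonal unitary matrices, and that
\(|F|\le\frac12\).

Suppose that \(u\) is a bounded holomorphic function on \(\tU\) with
\(u\circ\tau_i=e^{2\pi\ii\gamma_i}u\), where \(0\le\gamma_i<1\). The proof of
Lemma~\ref{lem:removable}, with \(z^1\cdots z^k\) in place of \(z^1\), shows that
\begin{equation}\label{eq:monomial}
  u=(z^1)^{\gamma_1}\cdots(z^k)^{\gamma_k}f,\qquad f\text{ holomorphic on }U .
\end{equation}
In particular, either \(u\) is holomorphic on \(U\) or \(u\to0\) as \(z\to0\).

The hypothesis on \(g\) says that the matrix \(M\) with entries
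\(M_{ji}=(z^i)^{1-\beta_i}\partial_iF^j\) is bounded and has bounded inverse. So
\eqref{eq:monomial} applies to its entries, and some term in the expansion of
\(\det M\) does not tend to \(0\) as \(z\to0\). After permuting the \(F^j\), we may
assume that this is the diagonal term. Then each \(M_{jj}\) is holomorphic on \(U\) and
nonzero at the origin. It follows that the \(\tau_i\) multiply \(F^j\) by the same
constants as they do \((z^j)^{\beta_j}\).

Let \(j\le k\). Since \(\beta_j\) is not an integer, \eqref{eq:monomial} shows that
\(F^j\to0\) as \(z^j\to0\). Integrating \(\partial_jF^j=(z^j)^{\beta_j-1}M_{jj}\)
radially, we find
\[
  F^j=(z^j)^{\beta_j}u_j,\qquad
  u_j(z)=\int_0^1r^{\beta_j-1}M_{jj}(z^1,\dots,rz^j,\dots,z^n)\,dr .
\]
Here \(u_j\) is holomorphic on \(U\) and \(u_j(0)=M_{jj}(0)/\beta_j\neq0\).

For \(j>k\), the function \(F^j\) is holomorphic on \(U\) and vanishes at the origin. If
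\(i\le k<j\), then \(\tau_i\) multiplies \(M_{ji}\) by \(e^{-2\pi\ii\beta_i}\neq1\), so
\(M_{ji}\to0\) as \(z\to0\). Since \(M\) is bounded and \(|\det M|\) is bounded below,
the block \((\partial_iF^j(0))_{i,j>k}\) is invertible. The required coordinates are
therefore \(w^j=z^ju_j^{1/\beta_j}\) for \(j\le k\) and \(w^j=F^j\) for \(j>k\).
\end{proof}

\begin{remark}
Integer values of \(\beta_j\) cannot be allowed in general. The flat metric of
\cite[Remark~3.3]{deBorbon2026} has \(\beta_1=2\) and developing map
\(((z^1)^2+(z^2)^2,z^2)\). This map sends \(D\) into a parabola, whereas the normal form
would send it into a line. For affine structures whose connection is assumed to be
logarithmic, related normal forms along normal crossings are given by
Couwenberg--Heckman--Looijenga \cite[Section~1]{CHL2005}.
\end{remark}

\end{document}
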